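\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Relations between the Backbone and the Domain-Wall Energy\\
in the Edwards-Anderson $\pm J$ Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that the domain-wall energy $\Delta E$ of the $\pm J$ spin glass is controlled by its {\em backbone}, the bonds whose condition is the same in all ground states. We prove exact forms of this connection. On a periodic lattice of side $L$ in any dimension, the always-satisfied bonds have mean density exactly $1/2$. The number $M$ of them that domain walls can cross obeys a sum rule, which gives $[M]\ge L[\Delta E^2]/8$. In the planar case the connection holds sample by sample: no cluster of flexible bonds ever contributes a positive defect energy, and a positive $\Delta E$ forces $\Delta E/2$ disjoint backbone circuits around the system. This sign rule was observed numerically in three dimensions, but we show that it is false there in general. The lower bound has a counterpart for Gaussian couplings.
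\end{abstract}

\maketitle

Whether a spin glass orders, and in what way, depends on the cost of its large excitations. In the droplet picture \cite{FH} this cost grows as a power of the size, whereas replica-symmetry breaking \cite{Parisi} allows system-size excitations of bounded cost. The standard probe is the defect energy $\Delta E=E^a-E^p$, the change in ground-state (GS) energy when periodic boundary conditions are made antiperiodic along one direction. Writing $[\dots]$ for the disorder average, the stiffness exponent is defined by $[|\Delta E|]\sim L^\theta$. In $d$ dimensions it obeys the Fisher-Huse bound $\theta\le(d-1)/2$ \cite{FH,NS}.

In the Edwards-Anderson (EA) model \cite{EA} with $\pm J$ couplings the GS is degenerate. A bond is {\em rigid} if it is satisfied in every GS or frustrated in every GS, and {\em flexible} otherwise \cite{Barahona}. The rigid bonds form the backbone, or rigid lattice (RL), and the others form the flexible lattice (FL). The always-satisfied part of the RL is called the diluted lattice (DL) \cite{Vogel}.

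Rom\'a {\em et al.} \cite{Roma07} split $\Delta E$ into the contributions $\Delta E_r$ and $\Delta E_f$ of the RL and the FL. In three dimensions (3D), for $L\le8$, they found that $\Delta E_f$ was always negative and that $[\Delta E_r]\sim L^{\theta_r}$ with $\theta_r\approx2.59$. They identified $\theta_r$ with the fractal dimension $d_s$ of the wall. In two dimensions (2D) they found that a wall contains only about $L^{0.6}$ rigid bonds, and they described the RL as a set of small islands. Their interpretation rests on the assumption that only the backbone can sustain a stable phase. Later studies refined the wall dimension \cite{KW} and the geometry of the RL, without deciding whether the 2D backbone lies below or at its percolation threshold \cite{Roma10}. All this evidence is numerical. To our knowledge, no rigorous result relates $\Delta E$ to the backbone.

In this work we prove that assumption for the defect energy, in two forms. In every dimension the variance of $\Delta E$ is bounded by the response of the backbone to the boundary conditions. In the planar geometry of Ref.~\cite{Roma07}, $\Delta E\le\Delta E_r$ in every sample. We also show that this second form cannot be extended to 3D.

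We consider the Hamiltonian
\begin{equation}
H=-\sum_{(i,j)}J_{ij}\sigma_i\sigma_j ,
\end{equation}
where $\sigma_i=\pm1$ and the couplings are independent and equal to $\pm1$ with probability $1/2$. The lattice is hypercubic, has side $L\ge3$, and is periodic along direction 1. We call it a {\em torus} if the other directions are periodic too. We also allow them to be free, which in 2D gives the {\em cylinder}.

A {\em seam} is the set of bonds joining two consecutive layers perpendicular to direction 1, so there are $L$ disjoint seams. The antiperiodic sample is obtained by reversing the couplings of one seam. Which seam is used does not matter, because reversing two seams is undone by flipping the spins between them. The reversal exchanges the periodic and antiperiodic samples and preserves the law of the couplings. We call this the {\em exchange symmetry}.

We describe a configuration by its set $F$ of frustrated bonds. Let $\nu$ be the minimum of $|F|$, let $D$ be the DL, and let superscripts $p$ and $a$ denote the two samples. We put
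\begin{equation}
u=\Delta E/2=\nu^a-\nu^p .
\end{equation}
The wall of a pair of GSs is the symmetric difference $F^p\triangle F^a$. Its energy on a set $\Lambda$ of bonds is
\begin{equation}
\Delta E_\Lambda=2\left(|F^a\cap\Lambda|-|F^p\cap\Lambda|\right).
\label{local}
\end{equation}
Taking for $\Lambda$ the RL or the FL of the periodic sample, and averaging over GSs, gives $\Delta E_r$ and $\Delta E_f$. Finally, let
\begin{equation}
M=|D^p\setminus D^a| .
\end{equation}
This is the number of always-satisfied bonds of the periodic sample that lie on at least one wall. It does not depend on how the GSs are sampled.

Our starting point is that the DL is the gradient of the GS energy. Let $J^e$ be the sample $J$ with the coupling of bond $e$ reversed, and write $\nabla_e g=g(J^e)-g(J)$. Let $\eta_e$ be 1 if $e\in D$ and 0 otherwise.

Let $\alpha$ be the least number of frustrated bonds other than $e$ among the configurations that satisfy $e$ in $J$. Let $\beta$ be the same minimum among those that frustrate it. Then $\nu(J)=\min(\alpha,\beta+1)$ and $\nu(J^e)=\min(\alpha+1,\beta)$. Moreover, $\eta_e(J)=1$ exactly when $\alpha\le\beta$, and $\eta_e(J^e)=1$ exactly when $\beta\le\alpha$. Checking the three possible orders of $\alpha$ and $\beta$ gives
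\begin{equation}
\nabla_e\nu=\eta_e(J)-\eta_e(J^e).
\label{grad}
\end{equation}

On the torus every spin has an even number of bonds, so flipping it does not change the parity of $|F|$. Thus $|F|$ always has the parity of the number of negative couplings. It follows that $\alpha$ and $\beta+1$ have the same parity, and so $\alpha\ne\beta$. Hence
\begin{equation}
\eta_e(J^e)=1-\eta_e(J)\qquad\mbox{(torus)} ,
\label{half}
\end{equation}
which proves our first result.

(I) {\em On the torus, for all $d$ and $L$, each bond is always satisfied with probability exactly $1/2$, even when all the other couplings are given.}

Values close to $1/2$ had been seen in small lattices \cite{Vogel}. If $h$ is the mean fraction of rigid bonds, then $h\ge1/2$, and the always-frustrated bonds have density $h-1/2$. The measured values are $h=0.531(2)$ in 2D and $0.57(1)$ in 3D \cite{Roma10}.

To bring in the defect energy, we expand functions of the couplings as $g=\sum_S g_S\chi_S$. Here $S$ runs over the sets of bonds, and the products $\chi_S=\prod_{e\in S}J_e$ are orthonormal. The difference $\nabla_e\chi_S$ is $-2\chi_S$ if $e\in S$ and zero otherwise, so
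\begin{eqnarray}
\sum_e\nabla_e g&=&-2\sum_S|S|\,g_S\chi_S ,\label{lap}\\
\sum_e\left[(\nabla_e g)^2\right]&=&4\sum_S|S|\,g_S^2 .\label{dir}
\end{eqnarray}
Suppose that $g$ changes sign whenever any one seam is reversed, as $u$ does. Then $g_S=0$ unless $S$ contains an odd number of bonds of every seam, which requires $|S|\ge L$. Therefore
\begin{equation}
\sum_e\left[(\nabla_e g)^2\right]\ge4L\,[g^2].
\label{gap}
\end{equation}
This step is not new. The seam symmetry underlies the proof of the Fisher-Huse bound \cite{NS}, and a lower bound on $|S|$ is the key to Chatterjee's proof of disorder chaos \cite{Chatterjee}. Combined with Eq.~(\ref{grad}), however, it becomes a statement about the backbone.

(II) {\em For all $d$ and $L$, with periodic or free transverse boundaries,}
\begin{equation}
[M]\ \ge\ \frac12\sum_S|S|\,u_S^2\ \ge\ \frac L8\,[\Delta E^2].
\label{sum}
\end{equation}
{\em On the torus the first inequality is an equality, and}
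\begin{eqnarray}
|D^p|-|D^a|&=&\sum_S|S|\,u_S\chi_S ,\label{size}\\
\left[\Delta E\,(|D^p|-|D^a|)\right]&=&4\,[M].\label{cov}
\end{eqnarray}
{\em Also on the torus, the mean of $M$ over the samples with any given positive value of $\Delta E$ is at least $L$.}

To prove this, put $t_e=\eta^a_e-\eta^p_e$. The exchange symmetry gives $\sum_e[t_e^2]=2[M]$. By Eq.~(\ref{grad}), $\nabla_e u=t_e(J)-t_e(J^e)$, so
\begin{equation}
(\nabla_e u)^2\le2t_e(J)^2+2t_e(J^e)^2 .
\label{sq}
\end{equation}
Averaging and summing over $e$ gives $\sum_e[(\nabla_e u)^2]\le8[M]$. Equations (\ref{dir}) and (\ref{gap}) then yield Eq.~(\ref{sum}).

On the torus Eq.~(\ref{half}) gives $t_e(J^e)=-t_e(J)$. Thus Eq.~(\ref{sq}) is an equality and $\nabla_e u=2t_e$. Inserting the latter in Eq.~(\ref{lap}) gives Eq.~(\ref{size}). Multiplying by $2u$ and averaging gives Eq.~(\ref{cov}).

For the last assertion, note that on the torus $u$ has the parity of the seam size $L^{d-1}$. Fix $k\ge1$ of that parity. Let $g$ be $1$ if $u\ge k$, $-1$ if $u\le-k$, and $0$ otherwise, so that $[g^2]=2P(u\ge k)$. Reversing a coupling changes $u$ by $0$ or $\pm2$, and it lowers $u$ precisely when the bond is one of those counted by $M$. The reversals that take $u$ from $k$ to $k-2$ therefore have total weight $W=[M\,\mathbf{1}_{u=k}]$. So do their inverses, and so do the images of both families under the exchange symmetry. No other reversal changes $g$.

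For $k\ge2$ these are four families with $|\nabla_e g|=1$. For $k=1$ they are two families with $|\nabla_e g|=2$. In both cases Eq.~(\ref{gap}) implies $8W\ge8LP(u\ge k)$, and hence $W\ge LP(u=k)$. This completes the proof of (II).

The constant in Eq.~(\ref{sum}) is sharp, since equality holds for a ring ($d=1$). On a torus with $L$ odd, $u$ is odd, and so $[M]\ge L/2$ in every dimension. In general, if $[M]\sim L^{d_M}$, then
\begin{equation}
\theta\le\frac{d_M-1}{2}.
\label{FHM}
\end{equation}
Since $d_M\le d$, this contains the Fisher-Huse bound, with the volume replaced by the part of the backbone that walls can reach.

Equation (\ref{size}) says more. Because $u_\emptyset=0$, it can be inverted. Thus the difference of backbone sizes, as a function of the couplings, determines $\Delta E$. By Eq.~(\ref{cov}), this difference is positively correlated with $\Delta E$: lower energy goes with a larger DL.

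The same quantity $M$ fixes the sensitivity to disorder. Reverse each coupling independently with probability $q$, which multiplies $\chi_S$ on average by $(1-2q)^{|S|}$. On the torus, the normalized correlation between the old and new defect energies then has slope
\begin{equation}
-16\,[M]/[\Delta E^2]
\end{equation}
at $q=0$. This is an exact counterpart of the Bray-Moore estimate $L^{d_s-2\theta}$ \cite{BM}, with $d_M$ in place of $d_s$.

We can now locate the large backbone energy measured in 3D. Split the RL of the periodic sample into the bonds that are also rigid in the antiperiodic sample and those that become flexible. The first set is unchanged when the two samples are exchanged, while its energy (\ref{local}) changes sign. Its mean contribution is therefore {\em exactly zero}. In the second set, only always-satisfied bonds can contribute positively. Each of them contributes at most 2 and is counted by $M$, so
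\begin{equation}
[\Delta E_r]\le2[M],\qquad\theta_r\le d_M .
\end{equation}
Thus the whole of $[\Delta E_r]$ comes from bonds that leave the backbone when the boundary conditions change. The part that stays rigid has no mean stiffness, unlike a ferromagnet.

It is natural to ask whether the negative sign of $\Delta E_f$, seen in every 3D sample of Ref.~\cite{Roma07}, is a theorem. It is not.

(III) {\em On the torus, for every $d\ge2$ and $L\ge15$, there is a sample with $\Delta E_r=0$ and $\Delta E_f\ge\frac{2}{15}L^{d-1}$. For $d=2$ its backbone is empty.}

Take first $d=2$, with sites $(i,j)$ modulo $L$ and rows along direction 1. The negative bonds are the horizontal bond from $(5j,j)$ to $(5j+1,j)$ in each row $j$, and the vertical bond from $(i,0)$ to $(i,1)$ in each column $i$. Every row and every column is then a frustrated ring, so $\nu^p\ge2L$. The uniform configuration attains this value.

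Flipping whole rows moves the line of frustrated vertical bonds to any height at no cost. Place it between rows $j-1$ and $j$, and flip an arc of row $j$ that starts at $(5j+1,j)$. This also costs nothing, and it moves the frustrated bond of that row to any chosen position. Hence all bonds are flexible.

In the antiperiodic sample every column still contains a frustrated bond, while every row contains either none or at least two. Consider any configuration. Call a row {\em clean} if it contains none, and let $n$ be the number of clean rows.

If rows $j$ and $j'$ are clean, the product $\sigma_{i,j}\sigma_{i,j'}$ changes sign only where their couplings differ, namely after $i=5j$ and after $i=5j'$. If $j'-j$ is 1 or 2, it takes each of its two values in at least 5 columns, because $L\ge15$. The vertical couplings do not depend on $i$, so at least 5 vertical bonds between the two rows are frustrated.

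The distances between cyclically consecutive clean rows add up to $L$, so at most $(L-n)/2$ of them exceed 2. At least $(3n-L)/2$ of them are therefore 1 or 2, and
\begin{equation}
|F|\ge2(L-n)+\max\left\{L,\tfrac52(3n-L)\right\}\ge2L+\frac L{15}.
\end{equation}
In the last step we used the first entry of the maximum for $n\le7L/15$ and the second otherwise. Thus $\Delta E_f=\Delta E\ge2L/15$.

For $d\ge3$, stack $L^{d-2}$ copies of this sample and join them by positive bonds. For either boundary condition, the GSs are exactly the configurations that repeat one 2D GS in every copy. The RL consists of the joining bonds, which no wall crosses. This proves (III). In 3D, then, the sign rule can only be a statistical statement.

On the cylinder, the 2D geometry used in Ref.~\cite{Roma07}, the situation is different. This lattice is planar. Its faces are the plaquettes and two end faces, $x$ and $y$. We group the flexible bonds of the periodic sample into {\em clusters}, two bonds being neighbors when they border a common face.

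(IV) {\em On the cylinder, for every sample and every pair of GSs, each flexible cluster $\Lambda$ has $\Delta E_\Lambda\le0$. In particular,}
\begin{equation}
\Delta E_f\le0,\qquad\Delta E_r\ge\Delta E .
\label{sign}
\end{equation}
{\em If $\Delta E>0$, the DL of the periodic sample contains $\Delta E/2$ bond-disjoint circuits that wind around the cylinder.}

The proof uses the dual graph, whose vertices are the faces and whose edges are the bonds. Let $T$ be the set of faces bordered by an odd number of negative bonds. A set $F$ is the frustrated set of some configuration if and only if it is a {\em $T$-join}, meaning that its vertices of odd degree in the dual graph are exactly those of $T$ \cite{Barahona}. A seam is a dual path from $x$ to $y$, so the antiperiodic sample corresponds to $T\triangle\{x,y\}$. A {\em $T$-cut} is the set of edges leaving a vertex set that contains an odd number of elements of $T$. Every $T$-join meets every $T$-cut.

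We need the theorem of Edmonds and Johnson \cite{EJ}. It states that in a connected graph with edge lengths $c_e\ge0$ and $|T|$ even, there are weights $w_C\ge0$ on the $T$-cuts such that $\sum_{C\ni e}w_C\le c_e$ for every edge, and $\sum_Cw_C$ equals the minimum length of a $T$-join. For any minimum join $F$ the chain
\begin{equation}
\sum_{e\in F}c_e\ \ge\ \sum_Cw_C|F\cap C|\ \ge\ \sum_Cw_C
\end{equation}
must then consist of equalities. Every edge of $F$ is therefore {\em saturated}, that is, $\sum_{C\ni e}w_C=c_e$. Also, every cut of positive weight contains exactly one edge of $F$.

Barahona {\em et al.} used this duality to find the rigid bonds of one sample \cite{Barahona}. We need a single set of weights that serves both samples, an idea also present in Seb\H{o}'s theory of potentials \cite{Sebo}.

Give every bond length 1, and add an auxiliary dual edge $e_0$ of length $|u|$ between $x$ and $y$. If $u\ge0$, apply the theorem to $T\triangle\{x,y\}$. The minimum joins are then the sets $F^a$ and the sets $F^p\cup\{e_0\}$, where $F^a$ and $F^p$ run over the GSs. If $u<0$, apply it to $T$. The minimum joins are then the sets $F^p$ and $F^a\cup\{e_0\}$. Keeping only the cuts of positive weight, we have in both cases:

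(a) Every bond that is frustrated in some GS of either sample satisfies $\sum_{C\ni e}w_C=1$.

(b) Each cut contains at most one bond of any $F^a$.

(c) Each cut contains either exactly one bond of every $F^p$, or no bond of any $F^p$. If $u>0$, the cuts that contain $e_0$ are of the second kind.

Fix a pair $F^p$, $F^a$, and suppose that a cut $C$ contains a bond $e$ of the cluster $\Lambda$. Since $e$ is flexible, it belongs to some periodic GS $F'$. By (c), $C$ contains exactly one bond $e'$ of $F^p$.

We claim that $e'\in\Lambda$. This is clear if $e'=e$. Otherwise, $F^p\triangle F'$ meets $C$ exactly in $e$ and $e'$. This set consists of flexible bonds, and it is an edge-disjoint union of dual cycles. A cycle meets a cut an even number of times, so the cycle through $e$ also contains $e'$. Hence $e'\in\Lambda$.

Together with (b), this gives
\begin{equation}
|F^a\cap\Lambda\cap C|\le|F^p\cap\Lambda\cap C| ,
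\end{equation}
which holds trivially for cuts that miss $\Lambda$. Multiplying by $w_C$, summing, and using (a), we obtain $|F^a\cap\Lambda|\le|F^p\cap\Lambda|$. Summing over the clusters proves Eq.~(\ref{sign}).

Now let $u>0$. The edge $e_0$ is saturated, so the cuts containing it have total weight $u$. Each of them separates $x$ from $y$, and by (c) all its bonds lie in $D^p$. A dual path of bonds from $x$ to $y$ meets all these cuts, and each bond carries total weight at most 1. The path therefore contains at least $u$ bonds of $D^p$.

For a face $z$, let $\ell(z)$ be the least number of bonds of $D^p$ on such a path from $x$ to $z$. Then $\ell(y)\ge u$. Across a bond of $D^p$, $\ell$ changes by at most 1, and across any other bond it does not change. For $m=0,\dots,u-1$, the bonds leaving $\{z:\ell(z)\le m\}$ thus form disjoint subsets of $D^p$, each separating $x$ from $y$. Each subset contains a minimal separating set, which by planar duality is a circuit around the cylinder. This completes the proof of (IV).

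Result (IV) establishes, sample by sample, the compensation between the backbone and its environment. A negative $\Delta E_r$ can occur only when $\Delta E<0$. Since $[\Delta E]=0$, we also have $[\Delta E_r]=[|\Delta E_f|]$.

It also limits the picture of small islands. By the exchange symmetry, the backbone winds around the cylinder with probability at least $P(\Delta E\ne0)/2$. Hartmann and Young found numerically, in this geometry, that $P(\Delta E\ne0)$ stays positive and that $[|\Delta E|]\to0.96(1)$ \cite{HY}. Granting this, the winding probability does not vanish. Moreover, by Eq.~(\ref{sum}), the walls of a sample together cross on average at least of order $L$ backbone bonds, even if a single wall crosses only $L^{0.6}$.

With a small change of boundary, the winding bound needs no numerical input. For even $L$, remove every second bond from each of the two boundary rings, staggering the removals between the rings. The proof of (IV) is unchanged. All spins now have an even number of bonds and every seam has $L-1$ bonds, so $u$ is odd. The backbone therefore winds with probability at least $1/2$ at every size.

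Finally, Ref.~\cite{Roma07} raised the extension to continuous couplings. There the backbone is defined through the {\em rigidity} $r_e$, the least energy needed to reverse the GS condition of bond $e$ \cite{Roma13}. The wall is now unique, and the bound applies to it directly.

(V) {\em For standard Gaussian couplings, in any dimension,}
\begin{equation}
\Big[\sum_{e\in{\rm wall}}r^p_e\Big]\ \ge\ \frac{L}{\sqrt{8\pi}}\,[\Delta E^2].
\label{gauss}
\end{equation}

To see this, fix all couplings except $J_e$, and place the antiperiodic seam away from $e$. Up to constants, the two GS energies are $-|J_e-b^p|$ and $-|J_e-b^a|$, where $b^p$ and $b^a$ do not depend on $J_e$. The rigidities are $r_e^{p}=2|J_e-b^{p}|$ and $r_e^{a}=2|J_e-b^{a}|$. Let $I$ be the interval between $b^p$ and $b^a$. The bond is on the wall exactly when $J_e\in I$, and then $r^p_e+r^a_e=2|I|$.

As a function of $J_e$, $\Delta E$ has constant slope $\pm2$ on $I$ and zero slope outside it. Let $\Phi$ be the normal distribution function, which satisfies $\Phi(1-\Phi)\le\sqrt{\pi/2}\,\Phi'$. The variance over $J_e$ is
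\begin{eqnarray}
{\rm Var}_e\,\Delta E&=&4\int_I\!\int_I\Phi(s\wedge s')\,\{1-\Phi(s\vee s')\}\,ds\,ds'\nonumber\\
&\le&4|I|\int_I\Phi(1-\Phi)\,ds\nonumber\\
&\le&\sqrt{8\pi}\;|I|\,P(J_e\in I),
\end{eqnarray}
where $\wedge$ and $\vee$ denote the minimum and the maximum. By the exchange symmetry, the disorder average of $|I|\,P(J_e\in I)$ equals $[r^p_e\,\mathbf{1}_{e\in{\rm wall}}]$.

Given the couplings outside any one seam, $\Delta E$ has mean zero. The Efron-Stein inequality \cite{ES} therefore bounds $[\Delta E^2]$ by the sum of $[{\rm Var}_e\,\Delta E]$ over that seam. Adding these bounds over the $L$ seams proves Eq.~(\ref{gauss}).

In summary, the connection between stiffness and GS structure proposed in Ref.~\cite{Roma07} can be made exact. In every dimension, a nonzero defect energy requires a response of the backbone, quantified by the sum rule (\ref{sum}). On the cylinder, a positive defect energy is always carried by the backbone, through circuits that every wall must cross. On tori, including the 3D lattice, this sample-by-sample statement fails.

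These results stop short of determining the exponents. We have not proved that $\theta_r=d_s$, that $[\Delta E_r]>0$ in 3D, or that the rigid fraction of a single 2D wall vanishes. The exponent $d_M$ offers a way to examine the first question. It can be measured from the two backbones alone, with no sampling of GSs, and it must be at least as large as both $\theta_r$ and $1+2\theta$.

\end{document}
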